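# Acyclic Spanning Subcomplexes of Random $k$-dimensional Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Start with the full $(k-1)$-skeleton on $n$ vertices and add the $k$-simplices in random order. We prove that for every fixed $k\ge2$, with probability tending to $1$, the complex contains a $\mathbb Z$-acyclic subcomplex with full $(k-1)$-skeleton as soon as every $(k-1)$-simplex is covered. For $k\ge3$ this subcomplex is contractible. Thus, at the earliest possible moment, a single set of $\binom{n-1}{k}$ simplices, the smallest possible number, forces $H_{k-1}$ to vanish over every coefficient group.

## 1 Introduction

Erdős and Rényi [5] located the connectivity threshold of the random graph at $p=\frac{\log n}{n}$. Bollobás and Thomason [4] showed that the random graph process becomes connected when its last isolated vertex disappears. These results can be read in two equivalent ways: the reduced homology $H_0$ vanishes, or the graph contains a spanning tree.

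The first reading has been extended to all dimensions. Let $Y_k(n,p)$ be the complex on $[n]$ with full $(k-1)$-skeleton in which the $k$-simplices appear independently with probability $p$. Meshulam and Wallach [15], extending work of Linial and Meshulam [12], proved that $H_{k-1}(Y_k(n,p);R)$ vanishes at $p=\frac{k\log n}{n}$ for each fixed finite abelian group $R$. For $R=\mathbb Z$, Hoffman, Kahle and Paquette [7] found the threshold up to a constant factor. The hitting time theorem over $\mathbb Z$ was then proved by Łuczak and Peled [14] for $k=2$, and by Newman and Paquette [16] for all $k$. Here we extend the second reading, which in higher dimensions asks for more.

We call $(k+1)$-subsets of $[n]$ *faces* and $k$-subsets *ridges*, and write $\sigma+x$ for $\sigma\cup\{x\}$. A ridge is *isolated* in a complex if no face of the complex contains it. Chains are integral and homology is reduced. For a set $\mathcal R$ of ridges, let $Z(\mathcal R)$ be the group of $(k-1)$-cycles supported on $\mathcal R$. A set $T$ of faces is a *tree on* $\mathcal R$ if the boundaries $\partial\tau$, $\tau\in T$, form a $\mathbb Z$-basis of $Z(\mathcal R)$.

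A tree on $\binom{[n]}k$ is a *$\mathbb Z$-hypertree*. It has $\binom{n-1}k$ faces, and together with the full $(k-1)$-skeleton it forms a complex whose integral homology groups all vanish. These are the torsion-free members of Kalai's family of $\mathbb Q$-acyclic complexes [10].

The *random process* adds all faces to the $(k-1)$-skeleton in uniformly random order.

**Theorem 1.1.** *Fix $k\ge2$. With probability $1-o(1)$, the first complex of the random process that has no isolated ridge contains a $\mathbb Z$-hypertree. In particular, if $p=\frac{k\log n+c_n}{n}$, then*
$$
\lim_{n\to\infty}\Pr[\,Y_k(n,p)\text{ contains a $\mathbb Z$-hypertree}\,]=
\begin{cases}0&c_n\to-\infty\\ \exp(-e^{-c}/k!)&c_n\to c\\ 1&c_n\to\infty .\end{cases}
$$

**Remarks.**

1. If $Y$ contains a $\mathbb Z$-hypertree, then $H_{k-1}(Y;R)=H^{k-1}(Y;R)=0$ for every abelian group $R$. So Theorem 1.1 implies the vanishing theorems of [12, 14, 15, 16], none of which is used in the proof. They show that the face boundaries *generate* the cycle lattice. A generating set of a lattice need not contain a basis, as $\{2,3\}\subset\mathbb Z$ shows. Indeed, random $\mathbb Q$-acyclic complexes tend to have enormous torsion [8, 10].

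2. For $k\ge3$ the acyclic complex contains the full $2$-skeleton. It is therefore simply connected, and hence contractible. For $k=2$ contractibility cannot be achieved, since $\pi_1(Y_2(n,p))$ remains nontrivial up to $p=n^{-1/2-\epsilon}$ [1].

A complex with an isolated ridge contains no $\mathbb Z$-hypertree. When $c_n\to c$, the number of isolated ridges is asymptotically Poisson with mean $e^{-c}/k!$ (see [9]). So the displayed limit follows from the hitting time statement.

Most of the work goes into an almost spanning version at a much lower density. Put
$$\gamma=\frac1{20k^2},\qquad B=(\log n)^\gamma .$$
Fix a set $A\subset[n]$ of size $\lfloor n/(B^7\log n)\rfloor$ and let $U=[n]\setminus A$. Let $\mathcal R^*$ be the set of ridges with at most one vertex in $A$.

**Theorem 1.2.** *Fix $k\ge2$ and $\epsilon,\Gamma>0$. With probability $1-O(n^{-\Gamma})$, the complex $Y_k(n,\frac{\epsilon\log n}n)$ contains a tree on a set $\mathcal R\subset\mathcal R^*$ with the following property. For every $(k-1)$-set $\rho$ with $|\rho\cap A|\le1$, all but $O(n/B)$ vertices $x\in U$ satisfy $\rho+x\in\mathcal R$.*

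In Section 2 we build a complex that covers most ridges and collapses onto a small set $G$ of ridges. In Section 3 a random walk produces long chains of faces, each of which can impose one relation on $Z(G)$. In Section 4 we choose relations that form a basis of $Z(G)$, the last one by solving a subset sum problem. Both theorems are deduced in Section 5.

The letters $c,C$ denote positive constants that depend on $k,\epsilon,\Gamma$ and may change from line to line. The constants $c_k,C_k$ depend only on $k$.

## 2 Reduction to a small lattice

Let $m=|U|$ and $p_1=\frac{\epsilon\log n}{2n}$. Let $\eta>0$ be sufficiently small in terms of $k$; the constants $c_k,C_k$ will not depend on it. We write $v\omega$ for the cone with apex $v$ over a chain $\omega$, where simplices containing $v$ contribute zero. Thus $\partial(v\omega)=\omega-v\partial\omega$.

*Colours.* Select each face $\sigma+a$, with $\sigma\in\binom Uk$ and $a\in A$, independently with probability $p_1$. If $\sigma+a$ is the only selected face containing $\sigma$, give $\sigma$ the *colour* $a$. Each colour has probability $p'=(1-o(1))p_1$. Put
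$$\beta=|A|p'=\Theta(B^{-7}),\qquad D=mp'=\Theta(\log n),\qquad D'=2kD/\beta .$$

The ridges $a\rho$, with $a\in A$ and $\rho\in\binom U{k-1}$, are called *coordinates*, and $\bar G$ is the set of all of them. A ridge $\sigma$ of colour $a$ *uses* the $k$ coordinates of the chain
$$u_0(\sigma)=a\partial\sigma .$$
A coordinate is *regular* if the number of ridges using it is within $\eta D$ of $D$. Let $G$ be the set of regular coordinates and $M=|G|$. Let $X$ be the set of coloured ridges that use only regular coordinates. Our lattice is $\mathcal L=Z(G)$, a direct summand of $\mathbb Z^G$.

*Lists.* Give each $\sigma\in\binom Uk$ two infinite lists of independent uniform elements of $U\setminus\sigma$. In each list, declare an initial segment *valid*, whose length is an independent Poisson variable of mean $\mu_0=(m-k)p_1/(k+1)$. Select $\sigma+x$ for each valid entry $x$. Faces inside $U$ are then selected independently with probability at most $2p_1$. We may therefore assume that all selected faces belong to $Y_k(n,\frac{\epsilon\log n}n)$.

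*Horns.* A *horn* is a pair $(\sigma,x)$, with $\sigma\in\binom Uk$ and $x\in U\setminus\sigma$, such that the $k$ ridges of $\sigma+x$ containing $x$ all lie in $X$. It is *closed* if also $\sigma\in X$. Let $x_\sigma$ be the first entry in the first list of $\sigma$ that forms a horn with $\sigma$; Claim 2.2 will show that there is one. Define
$$u(\sigma)=u_0(x_\sigma\partial\sigma)\in\mathbb Z^G .$$
Then $\partial u(\sigma)=\partial\sigma$, so $u(\partial\tau)\in\mathcal L$ for every face $\tau\subset U$. We also regard $u_0(\sigma)$ and $u(\sigma)$ as *words*, that is, as sequences of $k$ and $k^2$ signed coordinates.

Let $F_0\subset\binom Uk$ consist of $X$, the ridges $\sigma$ for which $x_\sigma$ is not valid, and the ridges whose second list has fewer than $\mu_0/2$ valid entries. A set $F\subset\binom Uk$ is *$\delta$-sparse* if each $(k-1)$-set lies in at most $\delta m$ members of $F$, and each $g\in G$ occurs in $u(\sigma)$ for at most $\delta D'$ members $\sigma$ of $F$.

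*Weights.* We use two kinds of coefficient group $R$.

- The circle $\mathbb T=\mathbb R/\mathbb Z$, with $\varphi(x)=1-\cos2\pi x$.
- A finite-dimensional vector space over a prime field $\mathbb F$ (that is, $\mathbb Q$ or $\mathbb F_q$), with $\varphi(x)=1_{x\ne0}$.

In both cases $\varphi$ is even and $\varphi(x_1+\dots+x_h)\le h\sum_i\varphi(x_i)$. The *weight* $\nu(\theta)$ of a homomorphism $\theta:\mathcal L\to R$ is the minimum of $\sum_{g\in G}\varphi(\tilde\theta(g))$ over its extensions $\tilde\theta:\mathbb Z^G\to R$.

**Proposition 2.1.** *With probability $1-O(n^{-\Gamma})$ the following hold.*

*(i) For each $a\in A$ and $\pi\in\binom U{k-2}$, at most $m/\log n$ of the coordinates $a(\pi+x)$ are irregular. In particular $M\sim|\bar G|$ and $D'\sim2k^2\binom mk/M$.*

*(ii) Each $g\in G$ occurs at most $D'$ times in the words $u(\sigma)$.*

*(iii) $F_0$ is $O(1/B)$-sparse.*

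*(iv) For every $B^{-1/2}$-sparse $F$, every $R$ as above and every $\theta:\mathcal L\to R$,*
$$\sum_\tau\varphi\big(\theta(u(\partial\tau))\big)\ge c\,m^{k+1}\,\frac{\nu(\theta)}M,$$
*where $\tau$ ranges over the faces in $U$ that have no ridge in $F$.*

The proof needs four claims.

**Claim 2.2.** *With probability $1-O(n^{-\Gamma})$, statement (i) holds, and so do the following.*

*(a) Each coordinate is used by only $O(1)$ ridges that use some other irregular coordinate.*

*(b) For any $j\le k(k+1)$ distinct sets $\rho_1,\dots,\rho_j\in\binom U{k-1}$, there are $(1+o(1))\beta^jm$ vertices $x$ with all $\rho_i+x\in X$.*

**Proof.** Fix $t$ distinct coordinates $a_i\rho_i$, where $t$ is a constant, and condition on the colours of at most $t$ given ridges. Ignore these ridges, and also the $O(t^2)$ ridges containing two different sets $\rho_i$. Let $d_i$ count the remaining ridges that use $a_i\rho_i$. For $|\lambda_i|\le1$, independence of the ridges gives
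$$E\exp\Big(\sum_i\lambda_id_i\Big)\le(1+o(1))\prod_i\exp\big(D(e^{\lambda_i}-1)\big).$$
Taking $\lambda_i=\pm\eta/2$, we see that all $t$ coordinates are irregular with probability $O(e^{-t\eta^2D/4})=O(n^{-ct})$. Here $c$ does not depend on $t$.

Now take $t$ large. Some coordinate is used by $t$ ridges as in (a) with probability $O(n^k(kD)^tn^{-ct})$, which proves (a). Next consider a fixed family of at least $\sqrt n$ coordinates. By Markov's inequality for its irregular $t$-subsets, more than a $1/\log n$ fraction of it is irregular with probability $O((\log n)^tn^{-ct})$. This proves (i). It also shows that for each $\rho$ at most $|A|/\log n$ coordinates $a\rho$ are irregular.

By Chernoff's inequality every coordinate is used $O(D)$ times, and (b) holds with the set of all coloured ridges in place of $X$. By the preceding bounds, each $\rho$ lies in $O(|A|)$ coloured ridges outside $X$. Since $|A|=o(\beta^{k(k+1)}m)$, (b) follows. $\square$

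Let $H$ be a fixed $k$-uniform hypergraph of maximum degree at most $k(k+1)$. Embed its vertices into $U$ one at a time, with edges going to members of $X$. By (b), all embeddings of an induced subhypergraph have asymptotically the same number of extensions. Hence:

$(*)$ *A uniform embedding of $H$ in $X$ restricts, on any induced subhypergraph, to an embedding whose law is within a factor $1+o(1)$ of uniform.*

The next claim passes from sets to functions, in the spirit of Bilu and Linial [3]. Let $\mu,\mu'$ be measures on words $w=(w_1,\dots,w_h)$ with $h\le k^2$. For $\emptyset\ne I\subset[h]$ and sets $S_i$ of signed coordinates, let $\mu(S_I)$ be the mass of the words with $w_i\in S_i$ for all $i\in I$. Call $\mu$ and $\mu'$ *$N$-close* if the following hold for all $I$ and all $S_i\subset\pm G$.

- (C1) Both $\mu(S_I)$ and $\mu'(S_I)$ are at most $N\min_i|S_i|$.
- (C2) If $|I|\ge2$, then $|\mu(S_I)-\mu'(S_I)|\le\eta^2N\max_i|S_i|$.
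- (C3) For each $g\in G$, the total number of occurrences of $\pm g$ under $\mu$ and under $\mu'$ differ by at most $\eta N$.

Extend each $\theta:G\to R$ by zero to $\bar G$ and linearly to chains and words. Put
$$\mathcal N(\theta)=\frac1M\sum_{g\in G}\varphi(\theta(g)),\qquad \mathcal E(\theta)=E_{a,\sigma}\,\varphi(\theta(a\partial\sigma)),\qquad \mathcal H(\theta)=E_{(\sigma,x)}\,\varphi(\theta u_0(x\partial\sigma)).$$
Here $a\in A$, $\sigma\in\binom Uk$ and the horn $(\sigma,x)$ are uniform.

**Claim 2.3.** *If $\mu,\mu'$ are $N$-close and $\theta:G\to\mathbb T$, then*
$$\Big|\int\varphi(\theta(w))\,d(\mu-\mu')\Big|\le C_k\eta NM\,\mathcal N(\theta).$$

**Proof.** Put $\zeta=e^{2\pi i\theta}-1$ on signed coordinates. Then $|\zeta|^2=2\varphi(\theta)\le4$, and
$$\varphi(\theta(w))=\sum_i\varphi(\theta(w_i))-\operatorname{Re}\sum_{|I|\ge2}\prod_{i\in I}\zeta(w_i).$$
The first sum is controlled by (C3). In the second, split $\zeta$ into the positive and negative parts of its real and imaginary parts. Write each part as the integral of the indicators of its level sets. Let $f(s)$ count the signed coordinates with $|\zeta|>s$. By (C1) and (C2), the total contribution is at most
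$$C_kN\iint_{0\le s\le s'\le2}\min\{\eta^2f(s),f(s')\}\,ds\,ds'.$$
Use the first term of the minimum when $s'\le s/\eta$ and the second otherwise. The integral is then at most $2\eta\int sf(s)\,ds=4\eta M\mathcal N(\theta)$. $\square$

**Claim 2.4.** *With probability $1-O(n^{-\Gamma})$, statement (ii) holds and every $\theta:G\to\mathbb T$ satisfies*
$$\big|E_{\sigma\in X}\,\varphi(\theta u_0(\sigma))-\mathcal E(\theta)\big|\le C_k\eta\,\mathcal N(\theta),\tag{1}$$
$$\big|E_{\sigma\in\binom Uk}\,\varphi(\theta u(\sigma))-\mathcal H(\theta)\big|\le C_k\eta\,\mathcal N(\theta).\tag{2}$$

**Proof.** Let $\mu$ count the words $u_0(\sigma)$ of all coloured ridges, and let $\mu'=E\mu$. We show that they are $2D$-close. Conditions (C1) and (C3) follow from the definition of $G$.

We prove (C2) for all $S_i\subset\pm\bar G$. Let $S$ be the set of coordinates underlying $\bigcup S_i$, and let $s=|S|$. Put $\delta=\eta^2/k$ and take a constant $\alpha$ much smaller than $\delta$. Call a pair $(a,\pi)\in A\times\binom U{k-2}$ *heavy* if at least $\alpha m$ members of $S$ contain $\pi+a$. Let $S_i'$ consist of the members of $S_i$ that contain a heavy pair.

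There are at most $ks/(\alpha m)$ heavy pairs. So for given $s$ there are only $e^{O(s)}$ possible families $(S'_i)$, and all $S_i'$ are empty unless $s\ge\alpha m$. For each family, the inequality $|\mu(S_I')-\mu'(S'_I)|\le\delta Ds$ fails with probability $e^{-\Omega(Ds)}$. Thus we may assume that it always holds.

A word counted by $\mu(S_I)$ but not by $\mu(S'_I)$ contains two members of $S$, one of which contains no heavy pair. At most $k\alpha ms$ pairs $(a,\sigma)$ give such a word, so their $\mu'$-mass is at most $k\alpha Ds\le\delta Ds$. Their $\mu$-mass exceeds $\delta Ds$ with probability at most
$$(ek\alpha/\delta)^{\delta Ds}\le n^{-(k+\Gamma)s},$$
if $\alpha$ is small enough. A union bound over $S$ proves (C2).

By Claim 2.2(a), the coloured ridges outside $X$ contribute $O(M\mathcal N(\theta))$ to $\int\varphi(\theta(w))\,d\mu$. Also $|X|\sim\beta\binom mk\sim DM/k$ and $\mathcal E(\theta)\le C_k\mathcal N(\theta)$. So Claim 2.3 gives (1).

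Now fix the colours. Let $\mu$ count the words $u(\sigma)$, which are independent, and let $\mu'=E\mu$. Each $\sigma$ forms $(1+o(1))\beta^km$ horns, and each member of $X$ is one of the $k$ required ridges of $(1+o(1))k\beta^{k-1}m$ horns. Hence each $g\in G$ has at most $\frac34D'$ expected occurrences.

Since $D'\gg\log n$, Chernoff's inequality gives (ii), and also (C1) and (C3) with $N=D'$. For $\max|S_i|=s$, condition (C2) fails with probability $e^{-\Omega(D's)}$, and there are $n^{O(s)}$ families. Thus $\mu$ and $\mu'$ are $D'$-close, and Claim 2.3 gives (2). $\square$

**Claim 2.5.** *Given Claim 2.2(b) and (1), every $\theta:G\to\mathbb T$ satisfies $E_{\sigma\in X}\,\varphi(\theta u_0(\sigma))\le C_k\mathcal H(\theta)$.*

**Proof.** Let $\psi=\theta u_0$, and call $\psi(x\partial\sigma)$ the *value* of the horn $(\sigma,x)$.

Consider the hypergraph on $\sigma+x+y$ whose edges are the ridges of $\sigma+x$ and all ridges containing both $x$ and $y$. If $\sigma_i$ denotes $\sigma$ with its $i$-th vertex removed, then
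$$x\partial\sigma=\sum_i\pm\,x\partial(y\sigma_i).$$
The subhypergraph induced on $\sigma_i+x+y$ consists exactly of the $k$ ridges required for the horn $(\sigma_i+y,x)$. By $(*)$, the mean of $\varphi$ on the values of closed horns is therefore at most $C_k\mathcal H(\theta)$.

If all ridges of $[v_0,\dots,v_k]$ lie in $X$, then
$$\psi[v_1,\dots,v_k]-(-1)^k\psi[v_0,\dots,v_{k-1}]$$
is a signed sum of the values of the closed horns with apexes $v_0$ and $v_k$. Apply this along a sequence $v_1,\dots,v_{3k}$ in which every $k+1$ consecutive vertices span such a face. The first and last $k$ vertices induce two disjoint edges. By $(*)$, the mean of $\varphi(\psi(\sigma)-\psi(\sigma'))$ over disjoint ordered ridges $\sigma,\sigma'\in X$ is at most $C_k\mathcal H(\theta)$.

Let $\kappa=1-E_X\varphi(\psi)$. By symmetry of orientations, $\kappa=E_Xe^{2\pi i\psi}$. Each ridge meets an $o(1)$ fraction of $X$, so
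$$(1-\kappa)(1+\kappa)=1-\kappa^2\le C_k\mathcal H(\theta)+o(1)(1-\kappa).$$
This proves the claim unless $1+\kappa$ is below a small constant depending on $k$.

In the remaining case, $\psi$ is within $\frac1{10k}$ of $\frac12$ on all but a small fraction of $X$. If $k$ is odd, most horns have value within $\frac1{10}$ of $\frac12$. Then $\mathcal H(\theta)\ge1$, which suffices. If $k$ is even, note that $\mathcal E(\theta)$ is close to $2$ by (1). So for some $a\in A$ and some face $\tau$, the numbers $\theta(a\partial\sigma)$ are within $\frac1{10k}$ of $\frac12$ for all $k+1$ ridges $\sigma$ of $\tau$. This is impossible, because their alternating sum is $\theta(a\partial\partial\tau)=0$. $\square$

**Proof of Proposition 2.1.** It remains to prove (iii) and (iv).

Given the colours, the pairs $(x_\sigma,1_{\sigma\in F_0})$ are independent over $\sigma$. A ridge outside $X$ lies in $F_0$ with probability at most $e^{-c\beta^k\log n}\le1/B$, independently of the value of $x_\sigma$. Each $(k-1)$-set lies in $O(\beta m)$ members of $X$. Each member of $X$ lies in $O(\beta^km)$ closed horns, so each $g\in G$ has $O(D)=O(\beta D')$ expected occurrences in the words $u(\sigma)$, $\sigma\in X$. Since $D'/B\gg\log n$, Chernoff's inequality gives (iii).

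By (1), (2) and Claim 2.5, every $\theta:G\to\mathbb T$ satisfies
$$E_\sigma\,\varphi(\theta u(\sigma))\ge c_k\mathcal E(\theta)-C_k\eta\,\mathcal N(\theta).\tag{3}$$
If $R$ is a vector space, apply (3) to $\chi\circ\theta$ and average over a Haar-random character $\chi$ of the discrete group $R$. This proves (3) for $R$ as well.

We now use the cone averaging of Meshulam and Wallach [15] twice. A chain $\sum_aa\omega_a\in\mathbb Z^G$ lies in $\mathcal L$ exactly when $\sum_a\omega_a=0$ and every $\partial\omega_a=0$. Hence for each $v\in U$ the function $a\rho\mapsto\theta(a\partial(v\rho))$ agrees with $\theta$ on $\mathcal L$. Averaging over $v$ gives
$$\mathcal E(\theta)\ge\nu(\theta|_{\mathcal L})/|\bar G|.\tag{4}$$

Next let $\theta:G\to R$ be an extension of minimum weight $\nu=M\mathcal N(\theta)$. The function
$$\theta_v(a\rho)=\theta(a\rho)-\theta u(v\rho)$$
also agrees with $\theta$ on $\mathcal L$. Since $\partial u(\sigma)=\partial\sigma$, it satisfies $\theta_vu(\sigma)=\theta u(\partial(v\sigma))$. By (ii), $E_v\mathcal N(\theta_v)\le C_k\mathcal N(\theta)$. Apply (3) and (4) to $\theta_v$ and average over $v$. For small $\eta$ we obtain
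$$E_\tau\,\varphi(\theta u(\partial\tau))\ge c_k\,\nu/M,$$
where $\tau$ is a uniform face in $U$.

Finally, the faces having a ridge in $F$ contribute at most
$$(k+1)\Big(m\sum_{\sigma\in F}\varphi(\theta u(\sigma))+\frac{km}{\sqrt B}\sum_\sigma\varphi(\theta u(\sigma))\Big)=O\Big(\frac{mD'\nu}{\sqrt B}\Big)=o\Big(\frac{m^{k+1}\nu}M\Big)$$
to the sum over all faces. This proves (iv). $\square$

## 3 A random walk on ridges

Fix the colours, the first lists and the numbers of valid entries, so that Proposition 2.1 holds. All estimates below are uniform in this choice. Put
$$L=\lfloor B^6M\log n\rfloor=O(m^k/B).$$

The walk keeps an oriented *current ridge* $\sigma$ and a $B^{-1/2}$-sparse set $F$ of forbidden ridges. Initially $\sigma$ is uniform in $\binom Uk\setminus F_0$ and $F=F_0\cup\{\sigma\}$. A *move* consists of the following operations.

1. Choose $x_1,\dots,x_{k+2}$ in turn. With $W_i=\sigma\cup\{x_1,\dots,x_i\}$, the vertex $x_i$ is uniform among those $x\in U\setminus W_{i-1}$ for which no ridge $\rho+x$ with $\rho\subset W_{i-1}$ lies in $F$. There are always $(1-o(1))m$ such *admissible* vertices.

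2. Independently choose a uniform ordering $v_1,\dots,v_k$ of $\sigma$. The *main faces* of the move are the sets of $k+1$ consecutive terms of $v_1,\dots,v_k,x_1,\dots,x_{k+1}$. Its *optional face* is $\{x_1,x_3,\dots,x_{k+2}\}$.

3. Make $\{x_2,\dots,x_{k+1}\}$ the current ridge, and add all ridges inside $W_{k+2}$ to $F$. If this addition would destroy $B^{-1/2}$-sparseness, call the walk *spoiled* and leave $F$ unchanged from then on.

Each face arises by adding some $x_i$ to a ridge, which we call its *parent*. Orient the faces successively so that their boundaries cancel along parents. Specifically, the old current ridge has coefficient $-1$ in the boundary of the first main face, and the new one has coefficient $+1$ in the boundary of the last.

A *step* consists of three moves. Let $y_j$ be the sum of $u(\partial\tau)$ over the main faces of step $j$. Let $w_j=u(\partial\tau)$ for the optional face $\tau$ of its third move. Let $\xi_1,\xi_2,\dots$ be independent uniform bits, independent of the walk, and put
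$$z_j=y_j+\xi_jw_j\in\mathcal L .$$
Let $\mathcal F_j$ be the history of the walk and the bits through step $j$.

**Proposition 3.1.** *The walk has the following properties.*

*(W1) $\|y_j\|_1+\|w_j\|_1\le C$.*

*(W2) $E[z_j\mid\mathcal F_{j-2}]=0$. Given $\mathcal F_{j-2}$, each $g\in G$ lies in the support of $y_j$ or $w_j$ with probability at most $C/M$.*

*(W3) $E[\varphi(\theta(w_j))\mid\mathcal F_{j-1}]\ge c\,\nu(\theta)/M$ for all $R$ and all $\theta:\mathcal L\to R$.*

*(W4) With probability $1-o(1)$ the walk is not spoiled in its first $L$ steps.*

**Proof.** (W1) is clear. The chosen vertices and the sets $F$ do not depend on the orderings. A transposition in the ordering used by the last move of step $j-1$ reverses the orientation of the new current ridge, and so replaces $z_j$ by $-z_j$. This proves the first part of (W2).

The set $W_{k+2}$ of a move contains a given ridge with probability $O(m^{-k})$, even given the history before the preceding move. With Proposition 2.1(ii), this proves the second part of (W2).

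The same bound gives (W4). Each sparseness condition concerns a family of at most $N$ ridges, where $N=m$ or $N=D'$. Among the first $3L$ moves, count those of a given parity whose set $W_{k+2}$ contains a member of the family. This count is dominated by a binomial variable of mean $O(N/B)$. Since $N/B\gg\log n$ and a move adds $O(1)$ ridges, Chernoff's inequality and a union bound apply.

For (W3), let $\sigma,F$ be the state before step $j$, and fix a face $\tau\subset U$ with no ridge in $F$. Prescribe that $x_1,x_3,\dots,x_{k+2}$ in the third move enumerate $\tau$. Choose the other $2k+5$ vertices of the step in turn, and call them *free*. Each free vertex $x$ must avoid the set $W$ formed by $\sigma$, $\tau$ and the earlier free vertices, and no ridge $\rho+x$ with $\rho\subset W$ may lie in $F$. There are $(1-o(1))m^{2k+5}$ ways to do this.

All these choices are admissible. A ridge tested in operation 1 either contains a free vertex or lies in $\tau$, so it is not in the original $F$. If it also lay in the vertex set of an earlier move of this step, it would have to be $\sigma$, with $\sigma\subset\tau$. But $\sigma\in F$ unless the walk is already spoiled, and in that case nothing is added to $F$.

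Hence $\tau$ is the optional face of the third move with probability at least $(1-o(1))m^{-k-1}$. Now (W3) follows from Proposition 2.1(iv). $\square$

Let $d$ be the rank of $\mathcal L$, and note that $d\ge M-\binom n{k-1}\ge M/2$. Say that the walk *yields a basis* if there are disjoint intervals $I_1,\dots,I_d\subset[L]$ and numbers $\xi'_j\in\{0,1\}$ such that the vectors
$$\sum_{j\in I_i}(y_j+\xi_j'w_j),\qquad1\le i\le d,\tag{5}$$
form a basis of $\mathcal L$.

**Proposition 3.2.** *Suppose that the walk yields a basis and is not spoiled in its first $L$ steps. Then the selected faces and the faces of these steps contain a tree on $\mathcal R=G\cup X\cup\big(\binom Uk\setminus F_0\big)$.*

**Proof.** Let $T_i$ consist of the main faces of the steps in $I_i$, together with the optional faces defining those $w_j$, $j\in I_i$, for which $\xi_j'=1$. Let $\tau_i$ be its first face. Assign a face to each $\sigma\in\mathcal R\setminus G$ as follows.

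- If $\sigma\in X$ has colour $a$, assign $\sigma+a$.
- If $\sigma$ is the parent of a face in some $T_i\setminus\{\tau_i\}$, assign that face and call $\sigma$ *inner*.
- Otherwise assign $\sigma+x_\sigma$.

The faces of the walk have no ridge in $F_0$, and they have distinct parents. Every ridge of such a face, other than its parent, appears in no earlier face of the walk.

Order $\mathcal R$ by listing $G$, then $X$, then the other ridges that are not inner, and then the inner ridges in reverse order of the creation of their assigned faces. Each ridge outside $G$ then comes after all other ridges of its assigned face. So there is a retraction $\Phi:\mathbb Z^{\mathcal R}\to\mathbb Z^G$ whose kernel has the boundaries of the assigned faces as a basis. In particular $Z(\mathcal R)=\ker\Phi\oplus\mathcal L$.

Inner ridges cancel in $\sum_{\tau\in T_i}\partial\tau$, and $\Phi=u$ on the ridges that remain. Therefore
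$$\Phi(\partial\tau_i)=\Phi\Big(\sum_{\tau\in T_i}\partial\tau\Big)=\sum_{\tau\in T_i}u(\partial\tau),$$
which is the $i$-th vector in (5). The assigned faces together with $\tau_1,\dots,\tau_d$ form the required tree. $\square$

## 4 Finding a basis

**Proposition 4.1.** *With probability $1-o(1)$ the walk yields a basis.*

We choose the basis vectors one at a time, in stages $r=d,d-1,\dots,1$. At stage $r$ the vectors already chosen span a lattice $\Lambda_r$ with
$$Q_r=\mathcal L/\Lambda_r\cong\mathbb Z^r .$$
Homomorphisms on $Q_r$ are also regarded as homomorphisms on $\mathcal L$. Let $P_r$ be the orthogonal projection onto the $r$-dimensional space $\mathbb R\mathcal L\cap\Lambda_r^\perp$.

A *trial* at stage $r$ skips one step of the walk and forms the sum $v=\sum z_j$ over the next $\ell_r$ steps. For $r\ge2$ the trial is *accepted* if $v$ is primitive in $Q_r$ and $\|P_rv\|^2\le b_r$. We repeat trials until one is accepted, and then put $\Lambda_{r-1}=\Lambda_r+\mathbb Zv$. The parameters $\ell_r,b_r$ are given below. Probabilities concerning a trial are conditional on the history before its skipped step.

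By (W1) and (W2), an orthogonal projection $P$ known before the trial satisfies
$$E\|Pw_j\|^2\le\frac{C\operatorname{rank}P}M,\qquad E\Big\|P\sum_{j\in J}z_j\Big\|^2\le\frac{C|J|\operatorname{rank}P}M\tag{6}$$
for any fixed set $J$ of steps of the trial. Indeed, $\sum_{g\in G}\|Pg\|^2=\operatorname{rank}P$, and terms whose indices have the same parity are uncorrelated. The same bounds hold given $\mathcal F_i$ for the steps $j\ge i+2$.

We also use the following standard inequality. If adapted variables $X_j\in[0,1]$ have conditional means at least $\pi_j$, then
$$\Pr\Big[\sum X_j\le s\Big]\le\exp\Big(s-\frac12\sum\pi_j\Big).\tag{7}$$

### Large rank

Let $r_0=\lfloor B\log n\rfloor$. For $r>r_0$ put
$$\ell_r=4\lceil BM/r\rceil,\qquad b_r=B^2,\qquad s_r=\begin{cases}r/2&r\ge M/\log n\\ \sqrt{rM}&r<M/\log n.\end{cases}$$
Call stage $r$ *spread* if, for every prime field $\mathbb F$, each homomorphism $\theta$ from $Q_r$ to an $\mathbb F$-vector space whose image spans at least $r/2$ dimensions has $\nu(\theta)\ge s_r$. This is automatic when $r\ge M/\log n$.

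In the next proof, part of the randomness produces a short list of dangerous primes, and the rest deals with them. This idea comes from work on the surjectivity of random integer matrices [11, 17, 18].

**Claim 4.2.** *At a spread stage $r>r_0$, the vector $v$ is primitive in $Q_r$ with probability $1-o(1)$, even given the first half of the trial. Consequently the trial is accepted with probability $1-o(1)$.*

**Proof.** Let $t=\lceil10\log(M\log n/r)\rceil$. Then $t=o(r)$ and $t=o(\ell_rs_r/M)$, uniformly in $r$. Let $J_1,J_2$ be the last two quarters of the trial.

Let $W\subset Q_r\otimes\mathbb F$ be a subspace of dimension at most $r/4$, known before $J_i$ begins. Scan the vectors $w_j$, $j\in J_i$, and keep those that are independent, modulo $W$, of the ones kept earlier. Until $t$ are kept, (W3) applied to the quotient map shows that each is kept with conditional probability at least $cs_r/M$. By (7), we keep $t$ vectors with probability at least $1-2^{-t}$. At most one choice of their $t$ bits puts $v$ in $W$. Thus for $W$ known before $J_2$,
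$$\Pr[v\in W]\le2^{1-t}.\tag{8}$$

Call an element of $Q_r$ *short* if it has a representative of norm at most $M^2$. For a linearly independent set $\mathcal V$ of short elements, let $\iota(\mathcal V)$ be the base-$2$ logarithm of the order of the torsion subgroup of $Q_r/\langle\mathcal V\rangle$. The accepted vectors also have norm at most $M^2$. So Hadamard's inequality gives $\iota(\mathcal V)\le h$, where $h=2M\log_2M$.

Before the trial, choose $\mathcal V$ to maximize $\iota(\mathcal V)-8h|\mathcal V|/r$. Comparison with the empty set gives $|\mathcal V|\le r/8$. Let $Q'$ be $Q_r/\langle\mathcal V\rangle$ modulo its torsion. If a set $\mathcal V'$ of short elements is independent in $Q'$, then
$$\iota(\mathcal V\cup\mathcal V')=\iota(\mathcal V)+\log_2|\operatorname{Tor}(Q'/\langle\mathcal V'\rangle)|.$$
By maximality, if $|\mathcal V'|\le t+1$ then $\mathcal V'$ stays independent in $Q'/qQ'$ for all but at most $\Pi=8h(t+1)/r$ primes $q$. Note that $\Pi2^{-t}=o(1)$. Also, the kernel of $Q_r\otimes\mathbb F\to Q'\otimes\mathbb F$ has dimension at most $r/8$ for every $\mathbb F$.

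With probability $1-o(1)$ the scan of $J_1$ gives a set $J$ of $t$ indices such that $w_J=(w_j)_{j\in J}$ is independent in $Q'$. Let $\mathcal P$ be the set of at most $\Pi$ primes modulo which $w_J$ is dependent. By (8), with probability $1-o(1)$ the vector $v$ is independent of $w_J$ in $Q'$, and $v\notin qQ'$ for all $q\in\mathcal P$.

To handle the other primes, condition on the whole trial except the bits $\xi_j$, $j\in J$. This fixes the short element $v'=v-\sum_{j\in J}\xi_jw_j$. Suppose that $(v',w_J)$ is independent in $Q'$. Then $v\in qQ'$ is possible only for the at most $\Pi$ primes modulo which this family is dependent. For each such prime outside $\mathcal P$, at most one of the $2^t$ choices of bits gives $v\in qQ'$.

Hence, with probability $1-o(1)$, the vector $v$ is primitive in $Q'$ and therefore in $Q_r$. Finally $E\|P_rv\|^2=O(B)$ by (6), so the norm condition fails with probability $O(1/B)$. $\square$

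**Claim 4.3.** *Let stage $r>r_0$ be spread. Let $\theta$ be a homomorphism from $Q_r$ to a vector space, known before the trial, with $s=\nu(\theta)\le r/B^2$. Then with probability at least $cBs/r$ the trial is accepted and $\theta(v)\ne0$.*

**Proof.** Let $S$ be the support of an extension of minimum weight. Say that step $j$ *touches* $S$ if the support of $y_j$ or $w_j$ meets $S$. By (W2), the expected number of such steps in the trial is $O(1/B)$.

For $j$ in the first half of the trial, let $A_j$ be the event that:

- no earlier step of the trial touches $S$;
- the sum of the earlier $z_i$ in the trial has $P_r$-projection of norm at most $B/3$;
- $\theta(w_j)\ne0$.

These events are disjoint. By (6) and (W3), each has probability at least $cs/M$.

Condition on $A_j$. The bit $\xi_j$ is still uniform and independent of $y_j,w_j,z_{j+1}$. So $\theta(z_j+z_{j+1})\ne0$ with probability at least $\frac12$. By (W2) and (6), with probability $1-o(1)$ the steps from $j+2$ on do not touch $S$, and their sum has projection of norm at most $B/3$. By Claim 4.2, $v$ is primitive with probability $1-o(1)$. Together these events give acceptance and $\theta(v)\ne0$. Summing over $j$ proves the claim. $\square$

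The following proof adapts the dimension-drop argument of [7, 16].

**Claim 4.4.** *With probability $1-o(1)$, every stage $r>r_0$ is spread.*

**Proof.** For $S\subset G$, let $V_i(S,\mathbb F)$ be the space of homomorphisms $Q_i\to\mathbb F$ having an extension supported in $S$. It has dimension at most $|S|$, and it shrinks as $i$ decreases.

Suppose that $r$ is the first stage that is not spread. Then $r<M/\log n$, and $\dim V_r(S,\mathbb F)\ge r/2$ for some $\mathbb F$ and some $S$ of size $s<\sqrt{rM}$. Choose such a pair with $s$ minimal, and note that $s\ge r/2$. We have
$$\dim V_r(S,\mathbb F)=\operatorname{rank}_{\mathbb F}(\mathcal L|_S)-\operatorname{rank}_{\mathbb F}(\Lambda_r|_S),$$
where $|_S$ denotes restriction to the coordinates in $S$.

The first rank is largest over $\mathbb Q$. By Hadamard's inequality, the second is the same over $\mathbb F_q$ as over $\mathbb Q$ when $q>(C\ell_r)^s$. So we may take $\mathbb F=\mathbb Q$, or $\mathbb F=\mathbb F_q$ with $q\le(C\ell_r)^s$. For given $r$ and $s$, this leaves $\exp(O(s\log(M/r)))$ pairs $(S,\mathbb F)$.

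By minimality of $s$, the evaluation map $Q_i\to V_i(S,\mathbb F)^*$ has weight exactly $s$ at every stage $i\ge r$.

Now fix $r,S,\mathbb F$, and consider the stages $B^2s\le i\le d$, all of which precede $r$. As long as the stages are spread and the evaluation map has weight $s$, Claim 4.3 shows that $\dim V_i$ drops with conditional probability at least $cBs/i$. It can drop at most $s$ times. Since $d/(B^2s)\ge(M/r)^{1/4}$, inequality (7) bounds the probability that this pair witnesses the first failure by
$$\exp\big(s-cBs\log(M/r)\big).$$
As $B\to\infty$, the sum over all pairs, all $s\ge r/2$ and all $r>r_0$ is $o(1)$. $\square$

### Small rank

Here we use Fourier estimates in the manner of Halász [6], together with Gaussian sums over lattices as in Banaszczyk [2].

For $\theta:\mathcal L\to\mathbb T$, let $|\theta|$ be the least norm of a vector $x\in\mathbb R\mathcal L$ with $\theta=\langle x,\cdot\rangle\bmod1$. Lifting an extension of $\theta$ to $[-\frac12,\frac12]^G$ and projecting shows that $\nu(\theta)\ge8|\theta|^2$. Also $|\cos\pi x|\le1-\varphi(x)/4$. By (W3), there is a constant $c_1$ such that a trial of length $\ell$ satisfies
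$$\big|Ee^{2\pi i\theta(v)}\big|\le E\prod_j|\cos\pi\theta(w_j)|\le e^{-c_1\ell|\theta|^2/M}.\tag{9}$$

For $2\le r\le r_0$ put
$$K_r=B^3\log n\cdot(r_0/r)^\gamma,\qquad\ell_r=\Big\lceil\frac{2K_rM}{c_1r}\Big\rceil,\qquad b_r=C_1K_r .$$
By (6), we can choose the constant $C_1$ so that $\Pr[\|P_rv\|^2>b_r]\le0.1$. For the last stage put $K_1=B^5\log n$ and $\ell_1=\lceil K_1M/c_1\rceil$.

For a discrete set $\Lambda$ write $\Theta_K(\Lambda)=\sum_{x\in\Lambda}e^{-K\|x\|^2}$. If $\Lambda$ is a lattice, Poisson summation gives $\Theta_K(\Lambda+x)\le\Theta_K(\Lambda)$. Consequently, for a subspace $E$ spanned by vectors of $\Lambda$,
$$\Theta_K(\Lambda)\le\Theta_K(\Lambda\cap E)\,\Theta_K(\operatorname{proj}_{E^\perp}\Lambda).\tag{10}$$

A star denotes the dual lattice within the real span. We identify $Q_r^*=\operatorname{Hom}(Q_r,\mathbb Z)$ with $\mathcal L^*\cap\Lambda_r^\perp$. The projection of $\mathcal L^*$ onto $\mathbb R\Lambda_r$ is $\Lambda_r^*$.

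The Gram–Schmidt lengths of our basis of $\Lambda_r$ are at most $\sqrt{b_i}$, $i>r$. Those of the reversed dual basis are their reciprocals. Repeated use of (10) gives
$$\log\Theta_{K_r}(\Lambda_r^*)\le C\sum_{i>r}e^{-K_r/b_i}.$$
The terms with $i>r_0$ total at most $Me^{-B\log n}=o(1)$. For $r\ge2$ the others total at most $\sum_{i>r}\exp(-(i/r)^\gamma/C_1)=O(r)$. For $r=1$ they total at most $r_0\exp(-B^{1-\gamma}/C_1)=o(1)$. Thus
$$\Theta_{K_r}(\Lambda^*_r)\le C^r\quad(2\le r\le r_0),\qquad\Theta_{K_1}(\Lambda_1^*)=1+o(1).\tag{11}$$

**Claim 4.5.** *For $2\le r\le r_0$, each trial is accepted with probability at least $0.2$.*

**Proof.** Let $f$ be a shortest nonzero vector of $Q_r^*$. By (6), for a large constant $C_2$ we have $|f(v)|\le q_1$ with probability at least $0.9$, where $q_1=C_2\|f\|\sqrt{\ell_r/M}$.

Let $q\le q_1$ be prime. The $r$-dimensional lattice $\sqrt{K_r}\,Q_r^*/q$ has minimum distance at least $c\sqrt r$. By volume comparison it has at most $(Cj)^r$ points of norm at most $j\sqrt r$, for each $j\ge1$. Hence $\Theta_{K_r}(Q_r^*/q)\le C^r$.

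The $q^r$ characters $\theta$ of $Q_r/qQ_r$ are represented by the vectors of $\mathcal L^*+Q_r^*/q$. By (10) and (11), $\sum_\theta e^{-K_r|\theta|^2}\le C^r$. Fourier inversion, (9) and Jensen's inequality now give
$$\Pr[v\in qQ_r]\le E_\theta\,e^{-2K_r|\theta|^2/r}\le\big(E_\theta\,e^{-K_r|\theta|^2}\big)^{2/r}\le C/q^2 .$$
For a suitable constant $q_0$, the primes in $(q_0,q_1]$ therefore contribute at most $0.1$.

Now let $q$ be any fixed prime. By (W3), a character $\theta$ of order $q$ is nonzero on some possible value of $w_j$. By (W1), this forces $|\theta|\ge c/q$. Since $\ell_r/M\ge cB^2$, the bound in (9) is $o(1)$. It follows that $\Pr[v\in qQ_r]\le q^{-2}+o(1)$.

Since $f$ maps $Q_r$ onto $\mathbb Z$, the same bound gives $\Pr[f(v)=0]\le1/q+o(1)$. This holds for every fixed $q$, so $\Pr[f(v)=0]=o(1)$.

If $0<|f(v)|\le q_1$, no prime above $q_1$ divides $v$ in $Q_r$. The sum of $q^{-2}$ over all primes is less than $0.46$. So the trial is rejected with probability at most $0.46+3\cdot0.1+o(1)$. $\square$

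**Claim 4.6.** *With probability $1-o(1)$, some choice of the bits of a single trial at stage $1$ makes $v$ a generator of $Q_1$.*

**Proof.** Let $f$ generate $Q_1^*$. Put
$$s=\sqrt{K_1}\,\|f\|,\qquad a_j=f(w_j),\qquad\mu=\sum_j\big(f(y_j)+a_j/2\big),\qquad V=\sum_ja_j^2 .$$
Given the walk, the fraction of bit choices with $f(v)=1$ is
$$\int_{-1/2}^{1/2}e^{2\pi it(\mu-1)}\prod_j\cos(\pi ta_j)\,dt.\tag{12}$$
We show that it is positive with probability $1-o(1)$.

Apply (W3) to $tf\bmod1$ and let $t\to0$. This gives $E[a_j^2\mid\mathcal F_{j-1}]\ge c\|f\|^2/M$. The $a_j$ are integers with $|a_j|\le C\|f\|$. Hence $\|f\|\ge c$, $s\to\infty$ and $\max_j|a_j|=o(s)$. By (7), $V\ge cs^2$ with probability $1-o(1)$.

By (6), both $EV$ and $E\mu^2\le Ef(v)^2$ are $O(s^2)$. Fix $\delta>0$. With probability at least $1-\delta-o(1)$ we then have
$$cs^2\le V\le C_\delta s^2,\qquad|\mu|\le C_\delta s .$$
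On this event, for fixed $T$, the part $|t|\le T/s$ of (12) equals
$$\frac1s\Big(\int_{-T}^Te^{2\pi ix\mu/s}\,e^{-\pi^2x^2V/(2s^2)}\,dx+o(1)\Big).$$
The integral over all of $\mathbb R$ is a value of a Gaussian density, and is bounded below in terms of $\delta$. So this part is at least $c_\delta/s$ for every sufficiently large fixed $T$, where $c_\delta>0$ does not depend on $T$.

For the remaining part, use (9) and $e^{-K_1|tf|^2}\le\Theta_{K_1}(tf+\mathcal L^*)$. Grouping $\mathcal L^*$ into cosets of $\mathbb Zf$ gives
$$\int_{-1/2}^{1/2}\Theta_{K_1}(tf+\mathcal L^*)\,dt=\Theta_{K_1}(\Lambda_1^*)\int_{\mathbb R}e^{-s^2t^2}dt .$$
The integrand on the left is at least $e^{-s^2t^2}$. Subtracting the range $|t|\le T/s$ and using (11), we obtain
$$E\int_{T/s<|t|\le1/2}\prod_j|\cos\pi ta_j|\,dt\le\frac1s\Big(\int_{|x|>T}e^{-x^2}dx+o(1)\Big).$$
For large $T$ the right side is below $\delta c_\delta/(2s)$. By Markov's inequality, (12) is positive with probability at least $1-2\delta-o(1)$. Since $\delta$ is arbitrary, the claim follows. $\square$

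**Proof of Proposition 4.1.** Run the stages, stopping if some stage $r>r_0$ is not spread. By Claims 4.2 and 4.4–4.6, we obtain a basis with probability $1-o(1)$. The expected number of steps used is
$$O\Big(\sum_r\ell_r\Big)=O\big((B+B^3r_0^\gamma+B^5)M\log n\big)=o(L).$$
By Markov's inequality, with probability $1-o(1)$ all the intervals lie in $[L]$. $\square$

## 5 Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** Assume the conclusions of Proposition 2.1. Run $\lceil\log n\rceil$ independent walks of $L$ steps, each starting afresh from $F_0$, and abandon a walk if it becomes spoiled. By (W4) and Proposition 4.1, some unspoiled walk yields a basis, except with probability $o(1)^{\log n}=O(n^{-\Gamma})$.

We generate these walks from the second lists. In each move, first choose the ordering. Then choose each $x_i$ by reading unread entries from the list of the parent ridge until an admissible one appears. This gives independent walks with the correct law.

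A given ridge is a parent in a given walk with probability $O(L/m^k)=o(1)$, and at most once. When it is, the number of entries read is geometric with success probability $1-o(1)$. So for each fixed $\lambda$, the total number $N$ of entries read from its list satisfies
$$Ee^{\lambda N}\le(1+o(1))^{\lceil\log n\rceil}=n^{o(1)}.$$
Take $\lambda$ large. With probability $1-O(n^{-\Gamma})$, no list is read beyond position $\mu_0/2$. Parents lie outside $F_0$, so all faces of the walks are then selected.

Proposition 3.2 now gives the tree. Parts (i) and (iii) of Proposition 2.1 give the stated property of $\mathcal R$. $\square$

To complete the tree we use a simple observation. Suppose that $T$ is a tree on $\mathcal R$, and that a face $\tau$ has exactly one ridge $\sigma$ outside $\mathcal R$. Then $T\cup\{\tau\}$ is a tree on $\mathcal R\cup\{\sigma\}$. We say that $\tau$ *attaches* $\sigma$.

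**Proposition 5.1.** *Fix $\lambda>1$ and $k\ge0$. Let $np=(\lambda+o(1))\log n$ and $Y=Y_k(n,p)$.*

*(a) $Y$ contains a $\mathbb Z$-hypertree with probability $1-O(n^ke^{-np})$.*

*(b) If $k\ge2$, then with probability $1-O(n^ke^{-np}/\log n)$ no $(k+1)$-set contains two isolated ridges, and $Y$ contains a tree on the set of all its non-isolated ridges.*

**Proof.** We use induction on $k$. For $k=0$ a hypertree is a single vertex, and (a) is immediate. For $k=1$, (a) is the usual bound
$$\sum_{1\le j\le n/2}\binom nj(1-p)^{j(n-j)}=O(ne^{-np})$$
on the probability that the graph is disconnected. For $k\ge2$, (a) follows from (b) and a union bound over isolated ridges. It remains to prove (b). Call a probability *negligible* if it is $O(n^ke^{-np}/\log n)$.

Write $Y=Y'\cup Y''$ with $Y',Y''$ independent, where $Y'$ has density $\frac{\epsilon\log n}n$ and $\epsilon=\frac{\lambda-1}4$. Apply Theorem 1.2 with $\Gamma=\lambda$. Except with negligible probability, $Y'$ contains a tree on a set $\mathcal R$ as described there.

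For every $\sigma\in\mathcal R^*$ there are $(1-o(1))n$ faces containing $\sigma$ whose other ridges all lie in $\mathcal R$. If $\sigma\in\mathcal R$, it follows that $\sigma$ lies on a cycle in $Z(\mathcal R)$, and so is not isolated. If $\sigma\notin\mathcal R$, attach it by one of these faces that lies in $Y''$. Call $\sigma$ *left over* if there is none.

Different ridges of $\mathcal R^*\setminus\mathcal R$ have disjoint sets of such faces. So they are left over independently, each with probability at most $n^{-\lambda+\epsilon+o(1)}$. Some $(k+1)$-set contains two left-over ridges with probability at most $n^{k+1-2\lambda+2\epsilon+o(1)}$, which is negligible.

Since $|A|p=o(1)$, the quantity $|A|n^{k-1}(1-p)^{m-k}$ is also negligible. We may thus assume that every ridge $\sigma$ meeting $A$ lies in a face $\sigma+x\in Y$ with $x\in U$. All isolated ridges then lie in $U$ and are left over. Each other left-over ridge lies in a face of $Y$ with at most one vertex in $A$, and this face attaches it. We now have a tree on the non-isolated ridges of $\mathcal R^*$.

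The remaining ridges are added by coning, as in a construction of Kalai described in [13]. Go through the sets $\alpha\subset A$ with $2\le|\alpha|\le k$ in order of increasing size, and put $j=k-|\alpha|$. The sets $\pi\in\binom U{j+1}$ with $\alpha\cup\pi\in Y$ form a copy of $Y_j(m,p)$. By induction it contains a $\mathbb Z$-hypertree $T_\alpha$, except with probability $O(n^je^{-np})$. The sum of these probabilities over all $\alpha$ is negligible.

Add the ridges whose intersection with $A$ is $\alpha$, and the faces $\alpha\cup\pi$ for $\pi\in T_\alpha$. All other ridges of these faces are already present. No present ridge meets $A$ in a proper superset of $\alpha$. Hence the part of any cycle on the new ridges is a join $\alpha*\omega$, where $\omega$ is a $(j-1)$-cycle in $U$. This cycle bounds a unique integral chain $\omega'$ on $T_\alpha$. Subtracting $\pm\partial(\alpha*\omega')$ leaves a cycle on the old ridges. So we again have a tree, and (b) follows. $\square$

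**Proof of Theorem 1.1.** Order the faces by independent uniform labels in $[0,1]$. Let $Y$ be the complex of faces with label at most $p$, where
$$np=k\log n-\tfrac12\log\log n .$$
Then $n^ke^{-np}=\sqrt{\log n}$. The expected number of isolated ridges tends to infinity, and the usual second moment computation [15] shows that $Y$ has one with probability $1-o(1)$. Thus $Y$ precedes the hitting time.

The conclusions of Proposition 5.1(b) also hold with probability $1-o(1)$. By the hitting time, each isolated ridge of $Y$ has been covered by a face. The other ridges of that face are not isolated in $Y$, so the face attaches it. Attaching all these ridges gives a $\mathbb Z$-hypertree. $\square$

## 6 Concluding Remarks

In every fixed dimension, isolated ridges are the last obstruction to an integral spanning tree in the random process. The proof uses average degree of order $\log n$ in several union bounds. Does an almost spanning tree exist whenever $np\to\infty$?

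The last basis vector is obtained from an existence proof for a subset sum problem, so the argument gives no efficient algorithm. It would be interesting to know whether a $\mathbb Z$-hypertree can be found in polynomial time at the hitting time. One may also ask whether $t$ face-disjoint $\mathbb Z$-hypertrees appear as soon as every ridge lies in $t$ faces.
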